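\documentclass{article}
\usepackage{times}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LAE}{\ensuremath{\mathsf{LAE}}}
\newcommand{\LAEC}{\ensuremath{\mathsf{LAEC}}}
\newcommand{\LAEPC}{\ensuremath{\mathsf{LAEPC}}}
\newcommand{\ent}[1]{>_{#1}}
\newcommand{\str}{\preccurlyeq}
\newcommand{\dn}{\Diamond^{\leq}}
\newcommand{\up}{\Diamond^{\geq}}
\newcommand{\wleq}{\sqsubseteq}
\newcommand{\impl}{\rightarrow}

\begin{document}

\title{A direct completeness proof for approximate entailment \\ on products of chains}
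\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logic \LAEPC{} of Vetterlein, Esteva, and Godo deals with graded implications between subsets of a product of chains, each chain carrying a similarity relation. Its completeness was originally shown in three stages, by an analysis of the Lindenbaum algebras of successively richer logics. We give a direct proof, based on the observation that the two modal operators are conjugate as long as one of the two propositions concerned is one-sorted. Six of the axiom schemes are not used and are hence redundant.
\end{abstract}

\section{Introduction}

According to E.\ Ruspini \cite{Rus}, a proposition approximately implies another one if every world satisfying the former resembles some world satisfying the latter. The Logic of Approximate Entailment (\LAE), which originates in the thesis of R.\ Rodr\'{\i}guez \cite{Rod}, turns this idea into a calculus of graded implications $\phi \ent{c} \psi$. A completeness proof can be found in \cite{EGRV}, and a variant for quasimetric spaces is treated in \cite{Vet}. For surveys, see \cite{GoRo,EGRV2}.

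Being close to each of two sets does not mean being close to their intersection, so \LAE{} has no rule for conjoining conclusions. Vetterlein, Esteva, and Godo \cite{VEG} recover such a rule by ordering the worlds. Their logic \LAEC{} refers to a chain and their logic \LAEPC{} to a product of chains; two modal operators $\dn$ and $\up$ give access to the order. Their main result, and the subject of this paper, is the strong soundness and completeness of \LAEPC{} \cite[Theorem 4.6]{VEG}.

The only earlier proof of which we are aware is the original one. It starts from the Lindenbaum algebra of \LAE. For \LAEC, it shows that the modal operators distribute over disjunctions and, by a case analysis, that they create no new atoms. For \LAEPC, it repeats this construction in one subalgebra for each sort. It then represents each diamond expression as a meet of one-sorted ones, by an argument with predecessors in the chains. Only at this point are the atoms of the whole algebra identified.

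Two observations make these steps unnecessary. First, the axiom (A8) on disjunctive conclusions applies to all expressions, modal or not. Hence every expression can be represented by a set of worlds before anything is known about the modalities. Second, for one-sorted $\theta$ and arbitrary $\phi$,
\[ \theta \land \dn\phi \text{ is contradictory} \quad\text{if and only if}\quad \up\theta \land \phi \text{ is contradictory.} \]
This law takes a few lines to prove. It moves the modal operator from $\phi$, about which we know nothing, to a single coordinate, where the operator just expresses the order. The semantic clause for $\dn$ can then be read off. In particular, we form no quotient algebra, and the completeness of \LAE{} and \LAEC{} is a by-product rather than a prerequisite.

Without the restriction on $\theta$, the displayed law is the conjugacy of J\'onsson and Tarski \cite{JoTa}, familiar from tense logic. Three further ingredients are not new. The canonical worlds and their similarity are those used for \LAE{} in \cite{EGRV,VEG}. From \cite{VEG} we also take the use of (A20) and (A21) to split the model into factors, and the argument that order and similarity are compatible. All these are proved below; the only result we quote is the compactness of classical propositional logic.

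We proceed as follows. Section \ref{sec:logic} specifies \LAEPC{} and verifies its soundness. Section \ref{sec:worlds} constructs the canonical similarity space. Section \ref{sec:chains} shows that this space is a product of chains and proves the theorem. Section \ref{sec:conclusion} concludes.

\section{The Logic for Approximate Entailment on Products of Chains}
\label{sec:logic}

The definitions of this section, including the numbering of the axioms, are those of \cite{VEG}.

Fix a finite set $V \subseteq [0,1]$ containing $0$ and $1$, and an associative, commutative, monotone operation $\odot$ on $V$ with neutral element $1$. Fix also $M \geq 1$ and finitely many variables, each of which either has one of the {\it sorts} $1, \ldots, M$ or is {\it unsorted}. The set $\mathcal B$ of {\it basic expressions} is generated from the variables and $\bot, \top$ by $\land, \lor, \lnot, \dn, \up$. A {\it graded implication} has the form $\phi \ent{c} \psi$ with $\phi, \psi \in \mathcal B$ and $c \in V$. {\it Formulas} are Boolean combinations of graded implications, and a {\it theory} is any set of formulas.

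We call $\dn\phi$ and $\up\phi$ {\it diamond expressions}. An expression is {\it of sort $i$}, and hence {\it one-sorted}, if all its variables have sort $i$. Thus $\bot$ and $\top$ are of every sort. Two expressions are {\it disjoint-sorted} if they contain only sorted variables and no sort occurs in both. A {\it m.e.c.}\ (maximally elementary conjunction) is a conjunction consisting of exactly one literal for each sorted variable. A {\it m.e.c.\ of sort $i$} consists of exactly one literal for each variable of sort $i$. Empty conjunctions and disjunctions are read as $\top$ and $\bot$, respectively.

\begin{definition}
A {\it similarity space} is a non-empty set $W$ with a symmetric map $S \colon W^2 \to V$ such that $S(u,w) \geq S(u,v) \odot S(v,w)$, and $S(u,v) = 1$ exactly if $u = v$. It is {\it totally ordered} if it is finite and carries a total order $\wleq$ such that
\begin{equation} \label{eq:compatible}
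x \wleq y \wleq z \quad\text{implies}\quad \min(S(x,y), S(y,z)) \geq S(x,z).
\end{equation}
A {\it component-wise ordered similarity space} is a product $W = W_1 \times \ldots \times W_M$ of totally ordered similarity spaces $(W_i, S_i, \wleq_i)$, with $S(v,w) = \min_i S_i(v_i,w_i)$.
\end{definition}

For $A \subseteq W$ and $c \in V$, we put
\begin{align*}
U_c(A) &= \{ w \colon S(w,v) \geq c \text{ for some } v \in A \}, \\
\dn A &= \{ w \colon \text{for each $i$ there is a $v \in A$ with } w_i \wleq_i v_i \}, \\
\up A &= \{ w \colon \text{for each $i$ there is a $v \in A$ with } v_i \wleq_i w_i \}.
\end{align*}

\begin{definition} \label{def:evaluation}
An {\it evaluation} in a component-wise ordered similarity space is a map $e \colon \mathcal B \to \mathcal P(W)$ such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $e$ sends the Boolean connectives and constants to their set-theoretic counterparts;
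\item for any two distinct worlds, some variable holds at exactly one of them;
\item for a variable $\phi$ of sort $i$, membership in $e(\phi)$ depends only on the $i$-th coordinate;
\item for an unsorted variable $\alpha$, $e(\alpha)$ is a union of intersections of sets $e(\phi)$ or $W \setminus e(\phi)$, where the $\phi$ are sorted variables;
\item $e(\dn\phi) = \dn e(\phi)$ and $e(\up\phi) = \up e(\phi)$ for all $\phi \in \mathcal B$.
\end{enumerate}
It {\it satisfies} $\phi \ent{c} \psi$ if $e(\phi) \subseteq U_c(e(\psi))$, and satisfaction extends classically to all formulas. We write $\mathcal T \models \Phi$ if every evaluation satisfying the theory $\mathcal T$ satisfies $\Phi$.
\end{definition}

The {\it dual} of a statement arises by interchanging $\dn$ and $\up$ and reversing the orders.

\begin{definition}
\LAEPC{} has the following axioms, in which Greek letters range over $\mathcal B$ and $c, d \in V$.
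\begin{itemize}[leftmargin=4em,itemsep=0pt]
\item[(A1')] $\phi \ent{1} \psi$, if $\phi \impl \psi$ is a substitution instance of a classical tautology
\item[(A2)] $(\phi \ent{1} \psi) \impl (\phi \land \lnot\psi \ent{1} \bot)$
\item[(A3)] $(\phi \ent{c} \psi) \impl (\phi \ent{d} \psi)$, if $d \leq c$
\item[(A4)] $\lnot(\psi \ent{1} \bot) \impl (\phi \ent{0} \psi)$
\item[(A5)] $(\phi \ent{c} \bot) \impl (\phi \ent{1} \bot)$
\item[(A6)] $\lnot(\delta \ent{1} \bot) \land (\delta \ent{c} \epsilon) \impl (\epsilon \ent{c} \delta)$, for m.e.c.s $\delta, \epsilon$
\item[(A7)] $(\phi \ent{c} \chi) \land (\psi \ent{c} \chi) \impl (\phi \lor \psi \ent{c} \chi)$
\item[(A8)] $(\epsilon \ent{c} \phi \lor \psi) \impl (\epsilon \ent{c} \phi) \lor (\epsilon \ent{c} \psi)$, for a m.e.c.\ $\epsilon$
\item[(A9)] $(\phi \ent{c} \psi) \land (\psi \ent{d} \chi) \impl (\phi \ent{c \odot d} \chi)$
\item[(A10)] $\lnot(\top \ent{1} \bot)$
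\item[(A11)] the classical tautologies, with graded implications in place of the variables
\item[(A12a)] $\phi \ent{1} \dn\phi$
\item[(A13a)] $\dn\dn\phi \ent{1} \dn\phi$
\item[(A14a)] $\dn\bot \ent{1} \bot$
\item[(A15a)] $(\dn\phi \ent{1} \dn\psi) \lor (\dn\psi \ent{1} \dn\phi)$, for $\phi, \psi$ of one common sort
\item[(A16)] $\dn\epsilon \land \up\epsilon \ent{1} \epsilon$, for a m.e.c.\ $\epsilon$ of some sort $i$
\item[(A17a)] $(\phi \ent{c} \psi) \impl (\dn\phi \ent{c} \dn\psi)$
\item[(A18a)] $(\phi \land \dn\psi \ent{1} \bot) \impl (\up\phi \land \dn\psi \ent{1} \bot)$, for one-sorted $\phi$
\item[(A19)] $\lnot(\rho \land \sigma \ent{1} \bot) \land (\phi \ent{c} \rho) \land (\phi \ent{c} \sigma) \impl (\phi \ent{c} \rho \land \sigma)$, \\ for conjunctions $\rho, \sigma$ of diamond expressions
\item[(A20)] $\lnot(\phi \land \phi' \ent{1} \bot) \impl \big((\phi \ent{c} \psi) \land (\phi' \ent{c} \psi') \leftrightarrow (\phi \land \phi' \ent{c} \psi \land \psi')\big)$, \\ if $\phi \land \psi$ and $\phi' \land \psi'$ are disjoint-sorted
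\item[(A21)] $(\rho \land \chi \land \psi \ent{1} \bot) \impl (\rho \land \chi \ent{1} \bot) \lor (\rho \land \psi \ent{1} \bot)$, \\ for a diamond expression $\rho$ and disjoint-sorted $\chi, \psi$
\item[(A22)] $(\epsilon \ent{1} \alpha) \lor (\epsilon \ent{1} \lnot\alpha)$, for a m.e.c.\ $\epsilon$
\end{itemize}
The duals (A12b)--(A15b), (A17b), (A18b) of the schemes marked ``a'' are axioms as well. We write $\mathcal T \vdash \Phi$ if $\Phi$ follows from $\mathcal T$ and the axioms by modus ponens.
\end{definition}

\begin{lemma} \label{lem:sound}
Every evaluation $e$ satisfies every axiom.
\end{lemma}

\begin{proof}
Of two dual schemes we treat only one. We have $\dn\emptyset = \emptyset$, and for $A \neq \emptyset$ we have $\dn A = \prod_i D_i$, where $D_i$ is the initial segment of $W_i$ generated by the $i$-th projection of $A$. This gives (A12)--(A14). If membership in $A$ does not depend on the $i$-th coordinate, then $D_i = W_i$. By induction, if $\phi$ has only sorted variables, membership in $e(\phi)$ depends only on the coordinates whose sorts occur in $\phi$.

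By (ii) and (iv) of Definition \ref{def:evaluation}, a m.e.c.\ holds at no more than one world. With this, (A1')--(A11) and (A22) are immediate from the definition of a similarity space.

For $C \subseteq W_i$, put $\pi C = \{ w \colon w_i \in C \}$. If $e(\phi) = \pi C$, then $\dn\phi$ and $\up\phi$ denote the sets $\pi D$ and $\pi E$, where $D$ is the initial and $E$ the final segment generated by $C$. Initial segments are nested, whence (A15). Worlds differing only in the $i$-th coordinate are separated by a variable of sort $i$. So for a m.e.c.\ of sort $i$ the set $C$ has at most one element, whence (A16). If $\pi C$ misses the non-empty set $\prod_j D_j$, then $C$ misses $D_i$ and so does $E$, whence (A18).

For (A17), let $A \subseteq U_c(B)$ and $w \in \dn A$. For each $i$, choose $u \in A$ with $w_i \wleq_i u_i$ and $v \in B$ with $S(u,v) \geq c$, and put $p_i = \min(w_i,v_i)$. Either $p_i = w_i$ or $p_i = v_i \wleq_i w_i \wleq_i u_i$, so $S_i(w_i,p_i) \geq c$ by (\ref{eq:compatible}). As $p \in \dn B$, we get $w \in U_c(\dn B)$.

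For (A19), assume the premises and let $w \in e(\phi)$. The sets $e(\rho)$, $e(\sigma)$, and $U_c(\{w\})$ are products of intervals, the last one by (\ref{eq:compatible}), and they intersect pairwise. Taking in each coordinate the largest of the three left endpoints, we get a point common to all three. Thus $w \in U_c(e(\rho \land \sigma))$.

For the last two schemes, let $u|v$ be the world that agrees with $u$ on the sorts occurring in the first of the two disjoint-sorted expressions, and with $v$ elsewhere. If $u \in e(\rho \land \chi)$ and $v \in e(\rho \land \psi)$, then $u|v \in e(\rho \land \chi \land \psi)$ because $e(\rho)$ is a product. This is (A21). If $u \in e(\psi)$ and $v \in e(\psi')$ both have similarity at least $c$ to $w$, then so has $u|v \in e(\psi \land \psi')$. This is one direction of (A20). For the other, let $w \in e(\phi)$ and pick $w' \in e(\phi')$, which is non-empty by the premise. There is a $u \in e(\psi \land \psi')$ with $S(w|w', u) \geq c$. Then $u|w \in e(\psi)$ and $S(w, u|w) \geq c$. So $\phi \ent{c} \psi$ is satisfied, and symmetrically $\phi' \ent{c} \psi'$.
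\end{proof}

\section{The Canonical Similarity Space}
\label{sec:worlds}

In this section and the next, we fix an assignment of classical truth values to the graded implications that makes all axioms true. To assert $\phi \ent{c} \psi$ means that this implication is assigned ``true''. We abbreviate $\phi \ent{1} \psi$ by $\phi \str \psi$. We call $\phi$ {\it possible} if $\phi \not\str \bot$, and we say that $\phi$ {\it meets} $\psi$ if $\phi \land \psi$ is possible.

By (A1'), (A3), and (A9), the relation $\str$ is a preorder that includes tautological implication, $\phi \str \psi$ implies $\phi \ent{c} \psi$, and $\phi' \str \phi \ent{c} \psi \str \psi'$ implies $\phi' \ent{c} \psi'$. We use these facts tacitly, and we do not distinguish m.e.c.s with the same literals.

Let $W$ be the finite set of possible m.e.c.s, and define
\[ e(\phi) = \{ w \in W \colon w \str \phi \}, \qquad
   S(\phi,\psi) = \max \{ c \in V \colon \phi \ent{c} \psi \} \quad (\psi \text{ possible}). \]
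The maximum exists by (A4). By (A3), $S(\phi,\psi) \geq c$ if and only if $\phi \ent{c} \psi$.

\begin{lemma} \label{lem:worlds}
The map $e$ preserves the Boolean connectives and constants, $(W,S)$ is a similarity space, and for all $\phi, \psi \in \mathcal B$ and $c \in V$
\begin{equation} \label{eq:truth}
\phi \ent{c} \psi \quad\text{iff}\quad e(\phi) \subseteq U_c(e(\psi)).
\end{equation}
In particular, $e(w) = \{w\}$ for $w \in W$; $\;\phi \str \psi$ iff $e(\phi) \subseteq e(\psi)$; and $\phi$ meets $\psi$ iff $e(\phi) \cap e(\psi) \neq \emptyset$.
\end{lemma}

\begin{proof}
For finite disjunctions and $w \in W$, (A7) and (A8) yield
\begin{align}
\textstyle\bigvee_k \phi_k \ent{c} \psi &\quad\text{iff}\quad \phi_k \ent{c} \psi \text{ for all } k, \label{eq:left} \\
w \ent{c} \textstyle\bigvee_k \psi_k &\quad\text{iff}\quad w \ent{c} \psi_k \text{ for some } k, \label{eq:right}
\end{align}
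the empty case of (\ref{eq:right}) being (A5). By (\ref{eq:right}), $e$ preserves $\lor$ and $\bot$, and $e(\phi) \cup e(\lnot\phi) = e(\top) = W$. This union is disjoint, for if $w$ were in both sets, (A2) and (\ref{eq:left}) would give $w \str (w \land \lnot\phi) \lor (w \land \phi) \str \bot$. So $e$ preserves $\lnot$ and, by De Morgan's law, $\land$.

Next, we claim that
\begin{equation} \label{eq:normal}
\phi \;\str\; \textstyle\bigvee e(\phi) \;\str\; \phi.
\end{equation}
The second relation holds by (\ref{eq:left}). For the first, note that $\phi$ tautologically implies the disjunction of all $\epsilon \land \phi$, where $\epsilon$ is a m.e.c. If $\epsilon \in e(\phi)$, then $\epsilon \land \phi \str \bigvee e(\phi)$. Otherwise $\epsilon \str \bot$ or $\epsilon \in e(\lnot\phi)$, so $\epsilon \str \lnot\phi$, and $\epsilon \land \phi \str \bot$ by (A2). Now (\ref{eq:left}) proves the claim.

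By (\ref{eq:normal}) and (A10), $W \neq \emptyset$. On $W$, the map $S$ is symmetric by (A6) and $\odot$-transitive by (A9), and $S(w,w) = 1$. If $u \neq w$, then $u \str \lnot w$ tautologically, so $u \notin e(w)$, that is, $S(u,w) < 1$. Finally, by (\ref{eq:left})--(\ref{eq:normal}), $\phi \ent{c} \psi$ holds iff for each $u \in e(\phi)$ there is a $w \in e(\psi)$ with $u \ent{c} w$. This is (\ref{eq:truth}).
\end{proof}

Note that the proof never looks inside $\phi$ or $\psi$. Modal operators and unsorted variables are therefore already covered.

\section{Conjugacy and Completeness}
\label{sec:chains}

We first split $W$ into factors. Let $W_i$ be the set of possible m.e.c.s of sort $i$, and let $S_i$ be the restriction of $S$ to $W_i^2$. Each $w \in W$ can be written uniquely as $w_1 \land \ldots \land w_M$ with $w_i \in W_i$.

Let $\theta_1, \ldots, \theta_M$ be of the sorts $1, \ldots, M$, respectively, let $\rho$ be a diamond expression, and let $w \in W$. Applying (A21) and (A20), respectively, $M-1$ times, we obtain
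\begin{align}
\rho \text{ meets } \theta_1 \land \ldots \land \theta_M &\quad\text{iff}\quad \rho \text{ meets } \theta_i \text{ for all } i, \label{eq:box} \\
w \ent{c} \theta_1 \land \ldots \land \theta_M &\quad\text{iff}\quad w_i \ent{c} \theta_i \text{ for all } i. \label{eq:split}
\end{align}
Here the premise of (A20) holds each time because $w$ is possible.

\begin{lemma} \label{lem:product}
We have $W = \prod_i W_i$ and $S(v,w) = \min_i S_i(v_i,w_i)$, and each $(W_i,S_i)$ is a similarity space. If $\theta$ is of sort $i$, then
\begin{equation} \label{eq:cylinder}
e(\theta) = \{ w \in W \colon w_i \str \theta \},
\end{equation}
and $x \in W_i$ meets $\theta$ if and only if $x \str \theta$.
\end{lemma}

\begin{proof}
By (A12), $e(\dn\top) = W$. Thus (\ref{eq:box}) with $\rho = \dn\top$ shows that $w_1 \land \ldots \land w_M$ is possible for any choice of $w_i \in W_i$. The formula for $S$ follows from (\ref{eq:split}). Hence, fixing all coordinates but the $i$-th, we may regard $(W_i,S_i)$ as a subspace of $(W,S)$. Taking $c = 1$ and $\theta_j = \top$ for $j \neq i$ in (\ref{eq:split}) gives (\ref{eq:cylinder}). In particular, $e(x) = \{ w \colon S_i(w_i,x) = 1 \} = \{ w \colon w_i = x \}$, and the last assertion follows.
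\end{proof}

The next lemma is the key to both the orders and the modal operators.

\begin{lemma} \label{lem:conjugate}
Let $\theta$ be one-sorted and let $\phi$ be arbitrary. Then $\theta$ meets $\dn\phi$ if and only if $\up\theta$ meets $\phi$. The dual statement holds as well.
\end{lemma}

\begin{proof}
If $\theta$ does not meet $\dn\phi$, then by (A18a) neither does $\up\theta$. As $\phi \str \dn\phi$ by (A12), $\up\theta$ does not meet $\phi$.

Conversely, assume that $\up\theta$ does not meet $\phi$, and put $\eta = \lnot\up\theta$. Then $\phi \str \eta$, so $\dn\phi \str \dn\eta$ by (A17). Now $\eta$ is one-sorted and does not meet $\up\theta$, so by (A18b) neither does $\dn\eta$. As $\theta \str \up\theta$ by (A12), $\dn\phi$ does not meet $\theta$.
\end{proof}

For $x, y \in W_i$, Lemmas \ref{lem:product} and \ref{lem:conjugate} show that the conditions
\[ x \str \dn y \qquad\text{and}\qquad y \str \up x \]
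are equivalent. We write $x \wleq_i y$ if they hold.

\begin{lemma} \label{lem:chain}
Each $(W_i, S_i, \wleq_i)$ is a totally ordered similarity space.
\end{lemma}

\begin{proof}
By (A15a) and (A12), any $x, y \in W_i$ satisfy $x \wleq_i y$ or $y \wleq_i x$; in particular, $\wleq_i$ is reflexive. Let $x \wleq_i y \wleq_i z$, that is,
\[ y \str \up x \qquad\text{and}\qquad y \str \dn z. \]
Then $\up x$ meets $\dn z$. By (A18a) so does $x$, and hence $x \wleq_i z$ by Lemma \ref{lem:product}.

Put $c = S_i(x,z)$. By (A17) we have $y \str \up x \ent{c} \up z$, and we also have $y \ent{c} \dn z$. By (A12), $\dn z$ meets $\up z$. Therefore (A19) and (A16) give $y \ent{c} \dn z \land \up z \str z$. Dually, $z \ent{c} x$ leads to $y \ent{c} x$. This proves (\ref{eq:compatible}). Antisymmetry is the special case $z = x$, in which $c = 1$ and thus $y = x$.
\end{proof}

We arrive at the theorem of \cite{VEG}.

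\begin{theorem} \label{thm:main}
For every theory $\mathcal T$ and every formula $\Phi$ of \LAEPC, we have $\mathcal T \vdash \Phi$ if and only if $\mathcal T \models \Phi$.
\end{theorem}

\begin{proof}
Soundness holds by Lemma \ref{lem:sound}, since modus ponens preserves satisfaction.

Assume that $\mathcal T \nvdash \Phi$, and regard the graded implications as propositional variables. By (A11) and modus ponens, $\Phi$ is not a tautological consequence of finitely many axioms and members of $\mathcal T$. By compactness, some assignment makes $\mathcal T$ and all axioms true and $\Phi$ false. Construct $W$, $S$, $e$, and the $\wleq_i$ from this assignment. By Lemmas \ref{lem:product} and \ref{lem:chain}, we obtain a component-wise ordered similarity space.

We check Definition \ref{def:evaluation}. Condition (i) is part of Lemma \ref{lem:worlds}, and (ii) holds because distinct m.e.c.s differ in a literal. Condition (iii) follows from (\ref{eq:cylinder}). Condition (iv) holds because every subset of $W$ is a union of sets $\{w\} = e(w)$. As to (v), we have for any $\phi$ and $w \in W$
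\begin{align*}
w \in e(\dn\phi)
&\iff w \text{ meets } \dn\phi && \text{by Lemma \ref{lem:worlds}} \\
&\iff \text{for each $i$, $\;w_i$ meets } \dn\phi && \text{by (\ref{eq:box})} \\
&\iff \text{for each $i$, $\;\up w_i$ meets } \phi && \text{by Lemma \ref{lem:conjugate}} \\
&\iff \text{for each $i$, some $v \in e(\phi)$ has } v_i \str \up w_i && \text{by (\ref{eq:cylinder}).}
\end{align*}
Since $v_i \str \up w_i$ means $w_i \wleq_i v_i$, the last line is the definition of $w \in \dn e(\phi)$. The case of $\up$ is dual.

So $e$ is an evaluation. By (\ref{eq:truth}), it satisfies exactly the formulas that are true under our assignment. It therefore satisfies $\mathcal T$ but not $\Phi$.
\end{proof}

\begin{remark}
The construction does not use (A13a), (A13b), (A14a), (A14b), (A15b), or (A22). The calculus thus remains complete when all six schemes are deleted. Being sound, they are derivable from the others.
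\end{remark}

\begin{remark}
The logic \LAEC{} has one sort, no unsorted variables, and the axioms (A1')--(A19). For $M = 1$, the equivalences (\ref{eq:box}) and (\ref{eq:split}) are trivial, and (A20) and (A21) are used nowhere else. Our proof hence includes the completeness of \LAEC{} \cite[Theorem 3.7]{VEG}. If we also remove the modal operators and the order, and keep only (A1')--(A11), then Lemma \ref{lem:worlds} and the compactness argument give the completeness of \LAE{} \cite[Theorem 2.4]{VEG}.
\end{remark}

\section{Conclusions}
\label{sec:conclusion}

We have obtained the completeness of \LAEPC{} from a single model construction. The axioms inherited from \LAE{} represent all expressions as subsets of a similarity space, and (A20) and (A21) factorise this space. The restricted conjugacy of Lemma \ref{lem:conjugate} then shows both that the two modal operators define converse orders on each factor and that they have the intended meaning on the product.

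The restriction to a one-sorted $\theta$ cannot be dropped. Fully conjugate operators preserve joins \cite{JoTa}, whereas $\dn$ does not preserve unions on a product of two non-trivial chains. We have not examined whether the remaining axioms are independent.

\end{document}
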